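\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\con}{\otimes}

\begin{document}

\title{From abelian normal subgroups to graph automatic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\pagestyle{plain}

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Kharlampovich, Khoussainov and Miasnikov that every finitely generated group of nilpotency class at most two is Cayley graph automatic. Such a group is a product of abelian normal subgroups, and moving an element across one of these factors only applies an automorphism to it. This makes multiplication by a fixed element an affine map of a finitely generated abelian group, which a carry automaton can check. The proof needs no coordinate polynomials and no separate treatment of torsion, and it gives graph biautomaticity as well.
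\end{abstract}

\tableofcontents

\section{Introduction}

Finite automata give an efficient way to compute in many infinite groups, but the classical theory of automatic groups \cite{Thurston} leaves out all nilpotent groups that are not virtually abelian. Kharlampovich, Khoussainov and Miasnikov \cite{KKM} widened the theory by asking only that the labeled Cayley graph be an automatic structure in the sense of Khoussainov and Nerode \cite{KN95}. The groups with this property are called {\em graph automatic}. The principal result of \cite{KKM} on the extent of the new class is that it contains all finitely generated groups of nilpotency class at most two \cite[Theorem 12.4]{KKM}.

\smallskip

The proof in \cite{KKM} has four ingredients:
\begin{enumerate}
\item[(A)] Polycyclic and Mal'cev bases, and an inductive commutator calculation showing that products are given by quadratic polynomials of a special form.
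\item[(B)] An interpretation of the Cayley graph in Presburger arithmetic when the group is torsion-free, followed by the definability theorem for automatic structures.
\item[(C)] The existence of a torsion-free normal subgroup of finite index.
\item[(D)] The closure of graph automatic groups under finite extensions.
\end{enumerate}
The later treatment by Berdinsky and Trakuldit \cite{BT} takes the same route, and we know of no other proof in the literature. Step (C) needs some care. The arXiv version of \cite{KKM} uses the subgroup generated by the $k$th powers, where $k$ is the order of the torsion subgroup. For the integral Heisenberg group modulo the square of its central generator we have $k=2$, and the subgroup generated by squares contains the commutator of order two. One can appeal to residual finiteness instead, as is done in \cite{BT}.

\smallskip

In this paper we prove the full theorem without (A)--(D). As in \cite{KKM}, the automata will in the end check linear equations, but the linearity now comes from a single identity. Write the group as a product $A_1\cdots A_n$ of abelian normal subgroups. If $u_i\in A_i$ and $x\in A_j$, then
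$$
u_1\cdots u_n\cdot x=u_1\cdots u_{j-1}\,(u_jx)\,(x^{-1}u_{j+1}x)\cdots(x^{-1}u_nx).
$$
One factor is translated, and each of the others is fixed or moved by an automorphism. Thus multiplication by $x$ is affine, and nothing has to be computed. For a suitable choice of the $A_i$, the tuples with a given product form a coset of one fixed subgroup, so the ambiguity in the factorization disappears in a quotient. Torsion plays no special role. The entire proof consists of Lemma \ref{L:affine} and Theorem \ref{Thm:main}. Its only outside inputs are the structure theorem for finitely generated abelian groups and elementary closure properties of regular languages.

\smallskip

Both halves of the argument have predecessors. Ault and Watters \cite{AW} showed that a central extension of a direct product of cyclic groups is the circle group of a nilpotent ring; see also \cite[Example 9.3]{CJO}. Translations in a circle group are affine, so the existence of an affine model goes back to them. Our construction of the model, as a quotient of a direct product, is close to the one used for finite groups by Ced\'o, Jespers and del R\'{\i}o \cite[Theorem 3.3]{CJR} in their work on the Yang--Baxter equation. The automaton is the familiar carry automaton for linear equations \cite{Buchi,BC}, run in an abelian group that may have torsion. We use none of these results as a black box. Our contribution is the short proof that comes from combining these ideas.

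\smallskip

The last section is not needed for the theorem. It shows that the same lemma also covers the Baumslag--Solitar groups $B(1,n)$ and some other solvable examples of \cite{KKM}.

\section{Finite automata}

Let $\Sigma$ be a finite alphabet, and let $\diamond$ be a symbol outside it. The {\bf convolution} $\con(v,w)$ of strings $v,w\in\Sigma^\star$ is obtained by padding the shorter string on the right with $\diamond$ and reading the two in parallel, as one string of pairs. A relation $R\subseteq\Sigma^\star\times\Sigma^\star$ is {\bf regular} if some finite automaton, possibly nondeterministic, accepts exactly the convolutions of the pairs in $R$. Finite unions and intersections of regular relations are regular, and so is $L\times L$ for every regular language $L$.

\begin{definition}
A {\bf regular coding} of a set $S$ is a bijection $w\mapsto\bar w$ from a regular language $L$ onto $S$. A map $f:S\to S$ is {\bf automatic} in this coding if the relation $\{(v,w)\in L\times L\mid f(\bar v)=\bar w\}$ is regular.
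\end{definition}

\begin{definition}[\cite{KKM}]
A group $G$ with a finite generating set $X$ is {\bf graph automatic} if it has a regular coding in which the maps $g\mapsto gx$, $x\in X$, are automatic. It is {\bf graph biautomatic} if the coding can be chosen so that the maps $g\mapsto xg$, $x\in X$, are automatic too.
\end{definition}

\section{Affine maps}

In this section abelian groups are written additively. A map $f$ from an abelian group $B$ to itself is {\bf affine} if $f(b)=\alpha(b)+c$ for some endomorphism $\alpha$ of $B$ and some $c\in B$. Compositions of affine maps are affine.

\begin{lemma}\label{L:affine}
Every finitely generated abelian group $B$ has a regular coding in which all affine maps are automatic.
\end{lemma}

\begin{proof}
Write $B=\Z^r\times F$ with $F$ finite. Let $\|b\|$ be the largest absolute value of an integer coordinate of $b$, or $0$ if $r=0$. Only finitely many $b$ satisfy any given bound on $\|b\|$. Take the alphabet $\Sigma=\{b\in B\mid \|b\|\leq 1\}$, and for $w=\sigma_0\ldots\sigma_{l-1}$ put $\bar w=\sum_i 2^i\sigma_i$. Let $L$ consist of the strings in which no integer coordinate takes both values $1$ and $-1$, no letter after the first has a nonzero $F$-component, and the last letter, if any, is not $0$. Clearly $L$ is regular. It is ordinary binary notation, with signs attached to the digits and the $F$-component stored in the units digit. Hence $w\mapsto\bar w$ is a bijection from $L$ onto $B$.

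\smallskip

Let $f(b)=\alpha(b)+c$, and read $\diamond$ as $0$. If $\con(v,w)=(\sigma_0,\tau_0)\ldots(\sigma_{l-1},\tau_{l-1})$, then $f(\bar v)=\bar w$ means that
\begin{equation}\label{eq:carry}
c=\sum_{i=0}^{l-1}2^i\bigl(\tau_i-\alpha(\sigma_i)\bigr).
\end{equation}
Choose $N$ at least as large as $\|c\|$ and all $\|\tau-\alpha(\sigma)\|$ with $\sigma,\tau\in\Sigma$. Let $\M$ be the automaton with states $\{s\in B\mid\|s\|\leq N\}$, initial state $c$, accepting state $0$, and a $(\sigma,\tau)$-transition from $s$ to $s'$ whenever
$$
s=\tau-\alpha(\sigma)+2s'.
$$
Successive substitution along an accepting run gives (\ref{eq:carry}). Conversely, assume (\ref{eq:carry}) and put $s_k=\sum_{i=k}^{l-1}2^{i-k}(\tau_i-\alpha(\sigma_i))$. Then $s_0=c$, $s_l=0$, and $s_k=\tau_k-\alpha(\sigma_k)+2s_{k+1}$. Since $\|s_{k+1}\|\leq(\|s_k\|+N)/2$, every $s_k$ is a state by induction, and $s_0,\ldots,s_l$ is an accepting run. So $\M$ recognizes (\ref{eq:carry}), and intersecting with $L\times L$ finishes the proof.
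\end{proof}

\section{Nilpotent graph automatic groups}

We return to multiplicative notation, also for abelian groups, and write $u^x=x^{-1}ux$.

\begin{theorem}\label{Thm:main}
Let $G$ be a finitely generated nilpotent group of class at most two. Then $G$ is graph automatic, and in fact graph biautomatic, with respect to any finite generating set.
\end{theorem}

\begin{proof}
The subgroup $C=[G,G]$ is central. It is the normal closure of the commutators of finitely many generators of $G$; being central, these commutators generate it. Decompose the abelian group $G/C$ into cyclic factors, finite or infinite:
$$
G/C=\langle a_1C\rangle\times\cdots\times\langle a_nC\rangle,\qquad n\geq 1.
$$
Each subgroup $A_i=\langle a_i,C\rangle$ is finitely generated. It is abelian because $C$ is central, and normal because it contains $[G,G]$. Form the external direct product $A=A_1\times\cdots\times A_n$, its subgroup
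$$
K=\{(z_1,\ldots,z_n)\in C^n\mid z_1\cdots z_n=1\},
$$
and the map of sets $\pi:A\to G$ given by $\pi(u_1,\ldots,u_n)=u_1\cdots u_n$.

\begin{claim}
The map $\pi$ induces a bijection from $B=A/K$ onto $G$.
\end{claim}

Indeed, every element of $G$ has the form $a_1^{k_1}\cdots a_n^{k_n}z$ with $z\in C\leq A_n$, so $\pi$ is onto. For $u\in A$ and $z\in C^n$, centrality gives $\pi(uz)=\pi(u)z_1\cdots z_n$. Hence $\pi(uz)=\pi(u)$ exactly when $z\in K$. Finally, if $\pi(u)=\pi(v)$, then $u_iC=v_iC$ for all $i$ because the decomposition of $G/C$ is direct, and so $v=uz$ for some $z\in C^n$. Thus the fibers of $\pi$ are the cosets of $K$.

\begin{claim}
Under this bijection, right and left multiplication by any $x\in G$ become affine maps of $B$.
\end{claim}

Since $G=A_1\cdots A_n$ and affine maps are closed under composition, we may assume that $x\in A_j$ for some $j$. Then
\begin{align*}
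\pi(u)\,x&=\pi(u_1,\ldots,u_{j-1},\ u_jx,\ u_{j+1}^{x},\ldots,u_n^{x}),\\
x\,\pi(u)&=\pi(u_1^{x^{-1}},\ldots,u_{j-1}^{x^{-1}},\ xu_j,\ u_{j+1},\ldots,u_n).
\end{align*}
In each line the new tuple is $\alpha(u)c$, where $c=(1,\ldots,x,\ldots,1)$ has $x$ in position $j$, and $\alpha$ conjugates some of the coordinates by a fixed element. As the $A_i$ are normal, $\alpha$ is an automorphism of $A$. As $C$ is central, $\alpha$ fixes $K$ pointwise. Therefore $u\mapsto\alpha(u)c$ induces an affine map of $B$, as claimed.

\smallskip

The group $B$ is finitely generated and abelian. Lemma \ref{L:affine} now gives a regular coding of $G$ in which right and left multiplication by every fixed element are automatic. The theorem is proved.
\end{proof}

The following example shows how the quotient by $K$ takes care of torsion.

\begin{example}
For the quaternion group $Q_8$ we have $C=\{\pm1\}$, and we can take $A_1=\langle i\rangle$ and $A_2=\langle j\rangle$. Then $K=\{(1,1),(-1,-1)\}$ and $B\cong\Z_4\times\Z_2$. The relations $i^2=j^2=-1$ have become part of the abelian group $B$, so they need no further attention.
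\end{example}

\section{Solvable graph automatic groups}

The results of this section are all from \cite{KKM}. We record how they follow from Lemma \ref{L:affine}.

\subsection{Semidirect products and unitriangular groups}

\begin{proposition}
The groups $\Z^n\rtimes_M\Z$, where $M\in GL(n,\Z)$, and the unitriangular groups $UT(n,\Z)$ are graph automatic.
\end{proposition}

\begin{proof}
Let $t$ generate the factor $\Z$, so that $v^t=Mv$ for $v\in\Z^n$. Identify $t^kv$ with $(k,v)\in\Z^{n+1}$. Right multiplication by $t$ gives $(k+1,Mv)$, and right multiplication by $e\in\Z^n$ gives $(k,v+e)$. Both maps are affine. Identify a unitriangular matrix with the integer vector of its entries above the diagonal. Multiplication by a fixed unitriangular matrix is again affine. Lemma \ref{L:affine} applies in both cases.
\end{proof}

\subsection{Baumslag--Solitar groups}

Let $B(1,n)=\langle a,b\mid a^{-1}ba=b^n\rangle$. For $n=0,1$ this group is abelian. For $n\geq2$ we use its standard description as $\Z[1/n]\rtimes\Z$: every element is uniquely of the form $a^kb^\rho$ with $k\in\Z$ and $\rho\in\Z[1/n]$, where $b^{m/n^i}$ stands for $a^ib^ma^{-i}$.

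\begin{proposition}
The group $B(1,n)$ is graph automatic for every $n\geq0$.
\end{proposition}

\begin{proof}
By Theorem \ref{Thm:main} we may assume that $n\geq 2$. Write $\rho=q+0.w$ in base $n$, where $q=\lfloor\rho\rfloor$ and $w$ is a finite string of digits that does not end in $0$. Code $a^kb^\rho$ by the convolution of $w$ with the string that Lemma \ref{L:affine} assigns to $(k,q)\in\Z^2$. This is a regular coding.

\smallskip

Right multiplication by $b$ sends $(k,q,w)$ to $(k,q+1,w)$. Since $a^kb^\rho a=a^{k+1}b^{n\rho}$, right multiplication by $a$ sends $(k,q,dw')$ to $(k+1,nq+d,w')$ for each digit $d$, and sends $(k,q,\lambda)$ to $(k+1,nq,\lambda)$, where $\lambda$ is the empty string. In each of these finitely many cases $(k,q)$ undergoes an affine map, while the digit string is copied or loses its first letter. Lemma \ref{L:affine} handles the first track, and an automaton that remembers one letter handles the second.
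\end{proof}

\end{document}
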